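\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\prof}{\mathrm{prof}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Diameter in graphs of bounded Euler genus via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kluk, Pilipczuk, Pilipczuk, and Stamoulis [ICALP 2025] proved that all eccentricities,
and hence the diameter, of an unweighted, undirected $n$-vertex graph of Euler genus at
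most $k$ can be found in time $\Oh_k(n^{2-1/25})$. We give a short proof of this theorem,
which also improves the running time to
\[ \Oh_k(n^{2-\frac16}). \]
Their extensions to apices and to clique-sums are recovered as well, with better exponents.

The difficult part of the original proof is a bound of $\Oh_k(|R|^{12})$ on the number of
distance profiles to a connected vertex set $R$. We obtain the bound $48(k+1)|R|^3$ from
the triangle inequality and Euler's formula. The argument involves no VC-dimension, no
cutting of the surface, and no reduction to planar graphs.
\end{abstract}

\section{Introduction}

The \emph{eccentricity} $\ecc(u)$ of a vertex $u$ is the largest distance from $u$ to
another vertex, and the \emph{diameter} of a graph is the largest eccentricity. In a sparse
$n$-vertex graph, one breadth-first search (BFS) per vertex finds all these values in time
$\Oh(n^2)$. Under the Strong Exponential Time Hypothesis, the exponent $2$ cannot be
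lowered~\cite{RV13}.

Structure in the input helps. For constant treewidth, near-linear time
suffices~\cite{CK09}. For planar graphs, the $\Ot(n^{11/6})$-time algorithm\footnote{The
notation $\Oh_k(\cdot)$ suppresses factors that depend on $k$. The notation $\Ot_k(\cdot)$
also suppresses a power of $\log n$, whose exponent may depend on $k$. We drop the
subscripts once the parameters are fixed.} of Cabello~\cite{Cab19} has been accelerated
several times~\cite{GKMSW21,FMW26}, most recently to $\Ot(n^{3/2})$~\cite{ZP26}. For
$K_h$-minor-free graphs, the algorithms of~\cite{DHV22,DKP24,LW24} are subquadratic, but
their exponents approach $2$ as $h$ grows. Kluk, Pilipczuk, Pilipczuk, and
Stamoulis~\cite{KPPS25} conjectured that a single exponent below $2$ works for all $h$.

\paragraph{Graphs of bounded Euler genus.}
The main theorem of~\cite{KPPS25} confirms the conjecture for graphs of Euler genus at most
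$k$, with running time $\Oh_k(n^{2-1/25})$. The purpose of this paper is to give a simple
proof of that theorem, in the following stronger form.

\begin{theorem}\label{thm:genus}
Let $k\geq 0$ be an integer. The diameter and all eccentricities of an unweighted,
undirected $n$-vertex graph of Euler genus at most $k$ can be computed in time
$\Oh_k(n^{2-\frac16})$.
\end{theorem}

The algorithm is deterministic and does not need an embedding. Like that of~\cite{KPPS25},
it follows the scheme of Le and Wulff-Nilsen~\cite{LW24}: cover the graph by small connected
regions, and for each region treat together all vertices that see its boundary in the same
way. To make this precise, let $S$ be a set of vertices in one component of a graph, and let
$s_0\in S$. The \emph{distance profile to $S$} of a vertex $u$ of that component is the
function
\[ \prof_S[u](s)\coloneqq \dist(u,s)-\dist(u,s_0),\qquad s\in S. \]
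Two vertices have equal profiles exactly when their vectors of distances to $S$ differ by
an additive constant, so the choice of $s_0$ is immaterial. The scheme is efficient when
there are few profiles, and the real work lies in proving this.

\begin{theorem}\label{thm:profiles}
Let $G$ be an unweighted, undirected graph of Euler genus at most $k$, and let
$\emptyset\neq S\subseteq R\subseteq V(G)$, where $G[R]$ is connected. Then there are at
most $48(k+1)|R|^2|S|$ distance profiles to~$S$.
\end{theorem}

For $S=R$, the bound in~\cite{KPPS25} is $\Oh_k(|R|^{12})$. It is proved by cutting the
surface into a disk along shortest paths, introducing refined profiles to selected vertices
of these paths, and encoding the refined profiles as distances in an auxiliary planar graph.
To that graph one applies a VC-dimension theorem of~\cite{LW24} and the Sauer--Shelah Lemma.

We count directly in $G$. Represent each profile by a vertex $u$ that is as close to $s_0$
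as possible. Then some edge $uu'$ leads towards a vertex $b\in R$, but not towards a
neighbor $a\in R$ of $b$. For fixed $a$, $b$, and $\dist(u,b)-\dist(u,a)$, the edges $uu'$
run like the rungs of a ladder between two disjoint shortest path trees, rooted at $a$ and
$b$. Two rungs on a common face are told apart by a test of the form
``$\dist(u,c)-\dist(u,a)\geq j$''. Euler's formula shows both that there are almost as many
faces as rungs, and that one test can serve only $\Oh(k+1)$ faces.

Several ingredients have precedents. Our representatives resemble the \emph{milestones}
of~\cite{KPPS25}, the vertices at which the profile changes along a shortest path. When $R$
bounds a face of a planar graph, a cubic bound is due to Li and Parter~\cite{LP19}. The
closest work to our argument is that of Mozes, Wallheimer, and Weimann~\cite{MWW22}, who
reproved this bound by counting crossings between the bisectors of adjacent vertices of the
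face. Our rungs are edges crossing such a bisector. The way a third site divides a bisector
is central to planar Voronoi diagrams~\cite{Cab19,GKMSW21}, and two shortest path trees
joined by edges appear in multiple-source shortest path algorithms on
surfaces~\cite{CCE13}. No result of these papers is used in our proofs.

\paragraph{Generalizations.}
Two extensions of the main theorem are given in~\cite{KPPS25}, with running times
$\Oh_{g,k}(n^{2-1/25}\log^{k-1}n)$ and $\Oh_k(n^{2-1/356}\log^{6k}n)$, respectively. We
derive stronger versions of both. The first allows a few \emph{apices}, vertices whose
neighborhoods are unrestricted.

\begin{theorem}\label{thm:apices}
Suppose we are given an unweighted, undirected $n$-vertex graph $G$ and a set $A$ of at most
$k$ vertices such that $G-A$ has Euler genus at most $g$. Then the diameter and all
eccentricities of $G$ can be computed in time $\Ot_{g,k}(n^{2-\frac16})$.
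\end{theorem}

The second concerns clique-sums of such graphs. In a tree decomposition $(T,\beta)$ of $G$,
the \emph{adhesion sets at} a node $t$ are the sets $\beta(s)\cap\beta(t)$ for $st\in E(T)$.
Completing each of them to a clique turns $G[\beta(t)]$ into the \emph{torso} of $t$.

\begin{theorem}\label{thm:decomp}
Suppose we are given an unweighted, undirected $n$-vertex graph $G$, a tree decomposition
$(T,\beta)$ of $G$ with adhesion sets of size at most $k$, and for each node $t$ a set
$A(t)\subseteq\beta(t)$ of at most $k$ vertices whose removal from the torso of $t$ leaves a
graph of Euler genus at most $k$. Then the diameter and all eccentricities of $G$ can be
computed in time $\Ot_k(n^{2-\frac1{92}})$.
\end{theorem}

\paragraph{Discussion.}
For a face of a planar graph, Fredslund-Hansen, Mozes, and Weimann~\cite{FMW26} recently
proved a tight quadratic bound on the number of profiles. We do not know whether
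$\Oh_k(|R|^2)$ holds in Euler genus $k$. Nor do we settle the conjecture of~\cite{KPPS25}
for all minor-free classes, since our count needs a surface and does not handle vortices.

\paragraph{Organization.}
Section~\ref{sec:prelims} collects standard facts. Sections~\ref{sec:profiles}
and~\ref{sec:genus} prove Theorems~\ref{thm:profiles} and~\ref{thm:genus}, and a reader
interested only in the main theorem may stop there. Sections~\ref{sec:apices}
and~\ref{sec:decomp} treat the two generalizations.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs and distances.}
Graphs are simple, undirected, and unweighted. A vertex set $R$ is \emph{connected} if
$G[R]$ is. Its \emph{boundary} $\partial R$ consists of the vertices of $R$ that have a
neighbor outside $R$. Graphs of Euler genus at most $k$ are $K_h$-minor-free for some $h$
depending on $k$, and an $n$-vertex $K_h$-minor-free graph has $\Oh_h(n)$ edges;
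see~\cite{Die17,MT01}.

\begin{observation}\label{obs:sep}
If $v$ and $w$ have the same profile to $S$, and every path from $\{v,w\}$ to a vertex $u$
meets $S$, then $\dist(v,u)=\dist(w,u)+\dist(v,s_0)-\dist(w,s_0)$.
\end{observation}
\begin{proof}
We have $\dist(v,u)=\dist(v,s_0)+\min_{s\in S}\bigl(\prof_S[v](s)+\dist(s,u)\bigr)$, and
likewise for $w$.
\end{proof}

\paragraph{Surfaces.}
Let $H$ be a connected graph embedded in a surface $\Sigma$, orientable or not, of Euler
genus at most $k$. The \emph{faces} of $H$ are the components of $\Sigma-H$. They are open
sets, and we do not require them to be disks. An edge is \emph{incident} with a face if it
lies in its closure. We use three textbook facts~\cite{MT01}.
\begin{itemize}[nosep]
\item (Euler's formula.) $H$ has at least $|E(H)|-|V(H)|+2-k$ faces.
\item Every edge is incident with at most two faces.
\item If $H$ has a cycle, then the edges incident with any given face include a cycle.
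(This is because a forest does not separate $\Sigma$.)
\end{itemize}

\paragraph{Algorithmic tools.}
We work in the word RAM model. Input graphs are assumed to be connected, since otherwise all
eccentricities are infinite, and to have more than any fixed number of vertices. The only
tool needed for Theorem~\ref{thm:genus} is the usual \emph{$r$-division} of
Frederickson~\cite{Fre87}. As its formulations vary, we include the routine derivation of
ours.

\begin{lemma}\label{lem:division}
Given an $n$-vertex $K_h$-minor-free graph $G$ and an integer $r\geq1$, one can find in time
$\Oh_h(n^{3/2}\log n)$ a family of connected sets of size at most $r$, called
\emph{regions}, that cover $V(G)$ and satisfy
\[ \sum_R|R|\leq n+\Oh_h(n/\sqrt r)\qquad\text{and}\qquad
   \sum_R|\partial R|=\Oh_h(n/\sqrt r). \]
\end{lemma}
\begin{proof}
Let $c=h^{3/2}$. By the theorem of Alon, Seymour, and Thomas~\cite{AST90}, any set of $x$
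vertices of $G$ can be partitioned in time $\Oh_h(x^{3/2})$ into $A,B,C$ so that
$|A|,|B|\leq 2x/3$, $|C|\leq c\sqrt x$, and no edge joins $A$ to $B$. If $r<600c^2$, output
the singletons, and if $r\geq n$, output the components. Otherwise start with the piece
$V(G)$, and keep replacing a piece of size $x>r$ by $A\cup C$ and $B\cup C$. The new pieces
have sizes between $x/3$ and $3x/4$.

Such a step raises the sum of the sizes of the pieces by at most $c\sqrt x$, and the sum of
the square roots of the sizes by at least $(2/\sqrt3-1)\sqrt x\geq\sqrt x/7$. The final
pieces $X$ have size at least $r/3$, so their total size $L$ satisfies
\[ L-n\leq 7c\sum_X\sqrt{|X|}\leq 7c\sqrt{3/r}\cdot L\leq L/2. \]
Thus $L\leq2n$ and $L-n=\Oh_h(n/\sqrt r)$. The time bound follows, as the recursion has
depth $\Oh(\log n)$. Output the components of the final pieces. Every edge lies within a
region, so each boundary vertex lies in at least two regions. Hence
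$\sum_R|\partial R|\leq2(L-n)$.
\end{proof}

\section{Counting distance profiles on a surface}\label{sec:profiles}

This section contains the proof of Theorem~\ref{thm:profiles}. We first record one metric
and one topological fact, and then combine them. Throughout, $G$ is a connected graph
embedded in a surface of Euler genus at most $k$, and we write
\[ \delta_{a,c}(u)\coloneqq\dist(u,c)-\dist(u,a). \]
By the triangle inequality, $|\delta_{a,c}(u)|\leq\dist(a,c)$.

\subsection{Shortest paths and double trees}

The metric fact is the familiar exchange argument for intersecting paths.

\begin{observation}\label{obs:disjoint}
If $\delta_{a,c}(v)<\delta_{a,c}(u)$, then every shortest $u$--$a$ path is vertex-disjoint
from every shortest $v$--$c$ path.
\end{observation}
\begin{proof}
If the paths meet, then exchanging their parts after a common vertex shows that
$\dist(u,c)+\dist(v,a)\leq\dist(u,a)+\dist(v,c)$, that is,
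$\delta_{a,c}(u)\leq\delta_{a,c}(v)$.
\end{proof}

A \emph{double tree} consists of two vertex-disjoint trees and a nonempty set of edges
between them, called \emph{rungs}.

\begin{lemma}\label{lem:euler}
Let $H$ be a double tree with $m$ rungs, embedded in a surface of Euler genus at most~$k$.
Then:
\begin{enumerate}[nosep,label=(\alph*)]
\item $H$ has at least $m-k$ faces;
\item if $m\geq2$, then every face is incident with at least two rungs; and
\item every face is incident with at most $2k+2$ rungs.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|E(H)|-|V(H)|=m-2$, part (a) is Euler's formula. The other parts are trivial for
$m=1$, so let $m\geq2$. Then $H$ has a cycle, and each of its cycles uses at least two
rungs, which gives (b). There are at most $2m$ incidences between rungs and faces. By (a)
and (b), the faces other than a given one account for at least $2(m-k-1)$ of them, which
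gives~(c).
\end{proof}

\subsection{The count}

We say that a vertex $u$ has \emph{type} $(a,b,i)$ if $\delta_{a,b}(u)=i$ and $u$ has a
neighbor $u'$ with
\[ \dist(u',b)<\dist(u,b)\qquad\text{and}\qquad\dist(u',a)\geq\dist(u,a). \]
Note that then $\delta_{a,b}(u')<i$. A vertex may have several types.

\begin{lemma}\label{lem:type}
Let $R$ be connected, $\emptyset\neq S\subseteq R$, and $a,b\in R$. If $U$ is a set of
vertices of type $(a,b,i)$ with pairwise different profiles to $S$, then
$|U|\leq8(k+1)|R||S|$.
\end{lemma}
\begin{proof}
Assume $|U|\geq2$, and fix a neighbor $u'$ as above for each $u\in U$. Fix also BFS trees
$T_a$ and $T_b$ of $G$, rooted at $a$ and $b$. Let $P_u$ be the $u$--$a$ path in $T_a$, and
let $Q_u$ be the $u'$--$b$ path in $T_b$. The edge $uu'$ followed by $Q_u$ is a shortest
$u$--$b$ path. For all $u,v\in U$ we have $\delta_{a,b}(v')<i=\delta_{a,b}(u)$, so $P_u$ and
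$Q_v$ are disjoint by Observation~\ref{obs:disjoint}. Hence, for every nonempty
$W\subseteq U$, the subgraph
\[ H_W\coloneqq\bigcup_{u\in W}\bigl(P_u\cup uu'\cup Q_u\bigr) \]
is a double tree, formed by a subtree of $T_a$, a subtree of $T_b$, and the $|W|$ rungs
$uu'$. It inherits an embedding from $G$.

For $c\in S$ and an integer $j$, let $W(c,j)\coloneqq\{u\in U\colon\delta_{a,c}(u)\geq j\}$.
Call $(c,j)$ a \emph{test} if $W(c,j)$ is neither empty nor equal to $U$. Since
$\dist(a,c)\leq|R|-1$, there are at most $2(|R|-1)|S|$ tests.

\begin{claim}\label{cl:face}
For every test $(c,j)$, all vertices of $U-W(c,j)$ lie in a single face $F_{c,j}$ of
$H_{W(c,j)}$.
\end{claim}
\begin{proof}
Let $v\in U-W(c,j)$, and let $Z$ be a shortest $v$--$c$ path. For every $u\in W(c,j)$ we
have $\delta_{a,c}(v)<\delta_{a,c}(u)$. Subtracting $\delta_{a,b}(v)=\delta_{a,b}(u)$ gives
$\delta_{b,c}(v)<\delta_{b,c}(u)$. By Observation~\ref{obs:disjoint}, $Z$ avoids all
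shortest paths from $u$ to $a$ and from $u$ to $b$. So $Z$ is disjoint from $H_{W(c,j)}$,
and $v$ lies in the face that contains $c$.
\end{proof}

For every test $(c,j)$, \emph{mark} the rungs of $H_{W(c,j)}$ that are incident with
$F_{c,j}$. By Lemma~\ref{lem:euler}(c), each test marks at most $2k+2$ rungs.

We show that every face $F$ of $H_U$ is incident with a marked rung. By
Lemma~\ref{lem:euler}(b), $F$ is incident with two rungs $uu'$ and $vv'$. The profiles of
$u$ and $v$ differ, so up to symmetry there is $c\in S$ with
$\delta_{a,c}(v)<\delta_{a,c}(u)\eqqcolon j$. Then $(c,j)$ is a test, $u\in W(c,j)$, and $v$
lies in the open set $F_{c,j}$ by Claim~\ref{cl:face}. As $v$ is in the closure of $F$, the
face $F$ meets $F_{c,j}$. Since $H_{W(c,j)}\subseteq H_U$, it follows that
$F\subseteq F_{c,j}$. Thus $uu'$ is incident with $F_{c,j}$, and so it is marked.

Each marked rung is incident with at most two faces of $H_U$. By Lemma~\ref{lem:euler}(a),
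\[ |U|-k\;\leq\;2\cdot(2k+2)\cdot2(|R|-1)|S|, \]
and the lemma follows.
\end{proof}

It remains to see that few types suffice to capture all profiles.

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
We may assume that $G$ is connected and $|R|\geq2$. Fix an embedding of $G$, a vertex
$s_0\in S$, and a spanning tree $T_R$ of $G[R]$. Represent each profile to $S$ by a vertex
that is closest to $s_0$ among those with this profile.

Let $u$ be a representative. As $|R|\geq2$, some neighbor $u'$ of $u$ is closer than $u$ to
some vertex of $R$. It is not closer to all of them, for then each of these distances would
drop by exactly one, and $u'$ would be a better representative of the same profile. Hence
$T_R$ has an edge $ab$ such that $u'$ is closer than $u$ to $b$, but not to $a$. So $u$ has
type $(a,b,i)$ with $ab\in E(T_R)$ and $i\in\{-1,0,1\}$. There are $6(|R|-1)$ such triples,
and by Lemma~\ref{lem:type} each is a type of at most $8(k+1)|R||S|$ representatives.
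\end{proof}

\section{Bounded Euler genus graphs: proof of Theorem~\ref{thm:genus}}\label{sec:genus}

We now insert Theorem~\ref{thm:profiles} into the scheme of Le and Wulff-Nilsen~\cite{LW24}.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Apply Lemma~\ref{lem:division} with $r=\lfloor n^{1/3}\rfloor$. Since $G$ is connected and
$r<n$, every region has a nonempty boundary. For each region $R$, pick $s_0\in\partial R$
and proceed as follows.

\medskip\emph{Step 1.}
Run a BFS in $G$ from every vertex of $\partial R$, and group the vertices outside $R$ by
their profiles to $\partial R$. The entries of a profile lie between $-r$ and $r$, so with
radix sort this takes time $\Oh_k(n|\partial R|)$.

\medskip\emph{Step 2.}
Let $Y$ consist of $R$ and, from each group, one vertex that is farthest from $s_0$. Every
path that enters $R$ meets $\partial R$. By Observation~\ref{obs:sep}, the chosen vertex is
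therefore farthest in its group from every vertex of $R$. Hence
\[ \ecc(u)=\max_{v\in Y}\dist(v,u)\qquad\text{for all }u\in R. \]
By Theorem~\ref{thm:profiles} with $S=\partial R$, we have $|Y|=\Oh_k(r^2|\partial R|)$.

\medskip\emph{Step 3.}
For each $v\in Y$, compute the distances from $v$ to all $u\in R$. The longest suffix of a
shortest $v$--$u$ path that stays in $R$ begins in $I\coloneqq\partial R\cup(\{v\}\cap R)$,
so
\[ \dist(v,u)=\min_{s\in I}\bigl(\dist(v,s)+\dist_{G[R]}(s,u)\bigr). \]
All these minima are found by one BFS in $G[R]$, in which each source $s\in I$ is released
at the known time $\dist(v,s)$. As $R$ is connected, the release times differ by less than
$|R|$ and can be bucket sorted. So each $v$ costs time $\Oh_k(|R|)$.

\medskip
This gives the eccentricities of all vertices of $R$ in time
$\Oh_k((n+r^3)|\partial R|)=\Oh_k(n|\partial R|)$. The sum over all regions is
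$\Oh_k(n^2/\sqrt r)=\Oh_k(n^{2-1/6})$, which also dominates the cost of the division.
\end{proof}

\section{Adding apices: proof of Theorem~\ref{thm:apices}}\label{sec:apices}

As in~\cite{KPPS25}, paths through apices are handled by the range searching technique of
Cabello and Knauer~\cite{CK09}.

\begin{lemma}\label{lem:range}
A nonempty set $P$ of at most $n$ points in $\mathbb Z^d$ can be preprocessed in time
$\Ot_d(|P|)$ so that, for any given $y\in\mathbb Z^d$, the value
$\max_{x\in P}\min_i(x_i+y_i)$ is found in time $\Ot_d(1)$.
\end{lemma}
\begin{proof}
The minimum is attained at $i$ if and only if $x_j-x_i\geq y_i-y_j$ for all $j\neq i$. So
for each $i$ we need the largest weight in an orthant, among the points
$(x_j-x_i)_{j\neq i}$ with weights $x_i$. Range trees answer such queries within the stated
preprocessing and query times~\cite{Wil85}.
\end{proof}

In the next two lemmas, $G$ is a connected $n$-vertex graph excluding a fixed clique minor,
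$A$ is a given set of $\Oh(1)$ vertices, and $G'\coloneqq G-A$. Boundaries, profiles, and
the distance $\dist'$ refer to $G'$. Eccentricities and $\dist$ refer to $G$.

\begin{lemma}\label{lem:region}
Let $R\subseteq V(G')$ be connected or have empty boundary. Let $\pi$ be the number of
profiles to $\partial R$, with $\pi=0$ if $\partial R=\emptyset$. Then the eccentricities of
all vertices of $R$ can be computed in time
$\Ot\bigl(n(|\partial R|+1)+|R|(|R|+\pi)\bigr)$.
\end{lemma}
\begin{proof}
Run a BFS in $G$ from each vertex of $A$, and in $G'$ from each vertex of $\partial R$. For
any $v\in V(G')$, Step~3 of Section~\ref{sec:genus} now gives $\dist'(v,u)$ for all $u\in R$
in time $\Oh(|R|)$; if $\partial R=\emptyset$, this is a BFS with at most one source.
Moreover,
\begin{equation}\label{eq:apex}
\dist(v,u)=\min\Bigl(\dist'(v,u),\ \min_{a\in A}\bigl(\dist(v,a)+\dist(a,u)\bigr)\Bigr).
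\end{equation}
Evaluate this directly for all $u,v\in R$.

Among the vertices $v\in V(G')-R$, those that cannot reach $R$ in $G'$ form one group, for
which we omit the term $\dist'(v,u)$. Group the others by their profiles to $\partial R$. In
each such group pick a member $w$ and compute $\dist'(w,\cdot)$ on $R$. By
Observation~\ref{obs:sep}, every member $v$ satisfies
\[ \dist'(v,u)=\dist'(v,s_0)+\bigl(\dist'(w,u)-\dist'(w,s_0)\bigr). \]
Thus within any group, \eqref{eq:apex} is a minimum of at most $|A|+1$ terms of the form
$x_i(v)+y_i(u)$. For a group of size $N$, Lemma~\ref{lem:range} maximizes it over $v$, for
all $u\in R$, in total time $\Ot(N+|R|)$. The distances to $A$ are known, so summing over
the groups completes the proof.
\end{proof}

\begin{lemma}\label{lem:batch}
Let $X\subseteq V(G')$, and let $r\leq\sqrt n$ be a positive integer. Suppose that for every
connected $R\subseteq X$ with $|R|\leq r$ and $\partial R\neq\emptyset$, there are
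$\Oh(|\partial R|\cdot n/r)$ profiles to $\partial R$. Then the eccentricities of all
vertices of $X$ can be computed in time $\Ot(n^2/\sqrt r+n|\partial X|)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:division} to $G[X]$. A vertex of $\partial R$ is a boundary vertex of
$R$ already in $G[X]$, or it lies in $\partial X$. The regions cover $X$ and have total size
$|X|+\Oh(n/\sqrt r)$, so $\sum_R|\partial R|\leq|\partial X|+\Oh(n/\sqrt r)$. Greedily merge
the regions with empty boundary into $\Oh(n/r)$ sets of size at most $2r$, which again have
empty boundary. Apply Lemma~\ref{lem:region} to these sets and to the remaining regions. The
call for a set $R$ takes time $\Ot(n(|\partial R|+1))$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apices}]
The graph $G$ excludes a clique minor of size depending on $g$ and $k$. Use
Lemma~\ref{lem:batch} with $X=V(G)-A$ and $r=\lfloor n^{1/3}\rfloor$. Its hypothesis holds
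by Theorem~\ref{thm:profiles}, and $\partial X=\emptyset$.
\end{proof}

\section{The general case: proof of Theorem~\ref{thm:decomp}}\label{sec:decomp}

Fix $k$ and an input as in Theorem~\ref{thm:decomp}. We may assume $|V(T)|\leq n$, by
merging every bag that is contained in a neighboring bag into that bag. The torsos exclude a
fixed clique minor and clique-sums preserve this property~\cite{Die17}, so
Lemmas~\ref{lem:region} and~\ref{lem:batch} apply to $G$. Set
$p\coloneqq\lfloor n^{1/46}\rfloor$.

We first handle one bag together with the small parts of the graph attached to it. Two ideas
in this step come from~\cite{KPPS25}: reducing the adhesion sets to size four, and reading
off the profile of a vertex behind an adhesion set from the profiles of that set.

For a subtree $C$ of $T$, let $V_C$ be the set of vertices that occur only in bags of $C$.
A \emph{branch} at a node $t$ is a component $C$ of $T-t$. It is \emph{small} if
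$|V_C|\leq p$, and \emph{large} otherwise.

\begin{lemma}\label{lem:star}
For any node $t$, in time $\Ot_k(n^2/p)$ one can compute the eccentricities of all vertices
that lie in $\beta(t)$ or in $V_C$ for a small branch $C$ at $t$.
\end{lemma}
\begin{proof}
Start with $A\coloneqq A(t)$. While some adhesion set at $t$ has at least five vertices
outside $A$, add five of them to $A$. The added quintuples form disjoint copies of $K_5$ in
the torso of $t$ minus $A(t)$. Euler genus is additive over components~\cite{SB77}, so there
are at most $k$ copies and $|A|\leq6k$. The eccentricities of the vertices of $A$ are found
by BFS.

As before, we work in $G'\coloneqq G-A$. Let $B\coloneqq\beta(t)-A$, and let $X$ be the
union of $B$ and the sets $V_C$ over all small branches $C$ at $t$. Every vertex of
$\partial X$ lies in the adhesion set between $t$ and a large branch. There are at most
$n/p$ large branches, so $|\partial X|\leq kn/p$. We have $p^{44}\leq n/p^2$, and the
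profile to a set $R$ determines the profile to $\partial R$. So Lemma~\ref{lem:batch} with
$r=p^2$ finishes the proof, once we show the following.

\begin{claim}
If $R\subseteq X$ is connected and $|R|\leq p^2$, then there are $\Oh_k(p^{44})$ profiles to
$R$ in $G'$.
\end{claim}

Call the components of $G-\beta(t)$ \emph{pockets}. The neighborhood $N(D)$ of a pocket $D$
in $G'$ lies in one adhesion set at $t$, so it is a clique of the torso with at most four
vertices. A pocket that meets $R$ has at most $p$ vertices. Let $S$ be the union of
$R\cap B$ and the sets $N(D)$ over all pockets $D$ meeting $R$; then $|S|\leq4p^2$. If
$S=\emptyset$, then the component of $G'$ containing $R$ is a pocket with at most $p$
vertices, and we are done. Otherwise pick $s_0\in S$. The pockets meeting $R$ have at most
$p^3$ vertices in total, and $S$ separates every other vertex from $R$. By
Observation~\ref{obs:sep}, it suffices to count the profiles to $S$.

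Build $G^*$ from $G[B]$ by joining every two nonadjacent vertices $x,y$ that are neighbors
of a common pocket by a new path of length $\dist'(x,y)$. Distances between vertices of $B$
are the same in $G^*$ as in $G'$. Also, $G^*$ is a subdivision of a subgraph of the torso
minus $A$, so its Euler genus is at most $k$. Let $R^*$ consist of $S$ and the vertices of
the new paths for the pairs in $N(D)$, over all pockets $D$ meeting $R$. These are at most
$6p^2$ paths of length at most $p+1$, so $|R^*|=\Oh(p^3)$. The set $R^*$ is connected in
$G^*$, because $R$ is connected and these paths replace its passages through pockets. By
Theorem~\ref{thm:profiles}, the vertices of $B$ have $\Oh_k(|R^*|^2|S|)=\Oh_k(p^8)$ profiles
to $S$.

Now let $v$ be a vertex of a pocket $D$ in the component of $G'$ containing $R$. For all
$s\in S$,
\[ \prof_S[v](s)=\min_{x\in N(D)}\bigl(\lambda_x+\prof_S[x](s)\bigr),\quad\text{where }
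   \lambda_x\coloneqq\dist'(v,x)+\dist'(x,s_0)-\dist'(v,s_0). \]
All profiles to $S$ have entries of absolute value at most $|R^*|$, so only terms with
$|\lambda_x|\leq2|R^*|$ can attain the minimum. Hence $\prof_S[v]$ is the pointwise minimum
of at most four functions from a fixed family of size $\Oh_k(p^3\cdot p^8)$. This leaves
$\Oh_k(p^{44})$ possibilities, which proves the claim and the lemma.
\end{proof}

It remains to choose a few nodes at which to apply Lemma~\ref{lem:star}.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $q\coloneqq\sqrt p$, and assume that $n$ is large enough for $q>1$. Root $T$, and assign
each vertex of $G$ to the topmost node whose bag contains it. Going bottom-up, select a node
and cut off its subtree whenever more than $n/q$ vertices are assigned to what remains of
that subtree. This selects at least one and at most $q$ nodes. Their closure $M$ under
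lowest common ancestors has at most $2q$ nodes.

Every component $C$ of $T-M$ satisfies $|V_C|\leq n/q$. It has at most two neighbors in $M$,
one above and one below it, so $|N_G(V_C)|\leq2k$. At most $|M|$ components have two
neighbors, since each of these contains the parent of a node of $M$.

Apply Lemma~\ref{lem:star} to every $t\in M$, in total time $\Ot_k(qn^2/p)$. Every vertex
not yet handled lies in $V_C$ for a component $C$ of $T-M$ that has two neighbors in $M$ or
satisfies $|V_C|>p$. There are at most $2q+n/p$ such components. For each of them, apply
Lemma~\ref{lem:region} with $A=N_G(V_C)$ and $R=V_C$. The boundary of $R$ in $G-A$ is empty,
so this takes time $\Ot_k(n+|V_C|^2)$. The sets $V_C$ are disjoint, hence
$\sum_C|V_C|^2\leq n^2/q$. Altogether the running time is
\[ \Ot_k\bigl(qn^2/p+qn+n^2/p+n^2/q\bigr)=\Ot_k\bigl(n^2/\sqrt p\bigr)
   =\Ot_k\bigl(n^{2-\frac1{92}}\bigr).\qedhere \]
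\end{proof}

\end{document}
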